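# The Alon–Saks–Seymour problem: leading constants and clique number

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $f(k)$ be the largest chromatic number of a graph whose edges can be partitioned into at most $k$ complete bipartite graphs. We prove that, for large $k$,
$$k^{(\log_2 k)/97}\le f(k)\le k^{(1/6+o(1))\log_2 k}.$$
For graphs of clique number at most $\omega$, where $\omega\to\infty$ and $\omega=k^{o(1)}$, we determine the leading constant: the maximum is $k^{(1+o(1))\log_2\omega}$. We also show that the Alon–Saks–Seymour conjecture holds for $K_4$-free graphs and fails for $K_5$-free graphs, and that the correct exponent for $K_6$-free graphs is $2$.

## 1. Introduction

Logarithms are to base 2. A *biclique* is a complete bipartite graph, and $\operatorname{bp}(G)$ is the least number of bicliques that partition $E(G)$. Let $f(k)$ be the maximum of $\chi(G)$ over graphs with $\operatorname{bp}(G)\le k$. Let $f(k,\omega)$ be the same maximum over graphs that also have clique number at most $\omega$.

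### Previous results

Alon, Saks and Seymour conjectured that $f(k)=k+1$. Huang and Sudakov [8] disproved this by showing that $f(k)=\Omega(k^{6/5})$. Göös [7] gave the first superpolynomial lower bound. It was improved by Ben-David, Hatami and Tal [3], and then to $2^{\widetilde\Omega(\log^2k)}$ by Balodis, Ben-David, Göös, Jain and Kothari [1]. In the other direction, Mubayi and Vishwanathan [11] proved $\log f(k)\le(\frac12+o(1))\log^2k$.

The best previous bounds are
$$c\log^2k\ \le\ \log f(k)\ \le\ \left(\tfrac14+o(1)\right)\log^2k .$$
The lower bound, with an unspecified constant $c>0$, is due to Pabbaraju [12]. The upper bound is due to Fox [6]. Thus the order of $\log f(k)$ is known, and the remaining question is the leading constant.

### New results

**Theorem 1.** For all sufficiently large $k$,
$$\tfrac1{97}\log^2k\ \le\ \log f(k)\ \le\ \tfrac16\log^2k+O\big((\log k)^{3/2}(\log\log k)^{1/2}\big).$$

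The lower bound comes from explicit Cayley graphs and needs no lifting theorem. The upper bound improves Fox's constant from $1/4$ to $1/6$. Theorem 1 does not determine the leading constant. We can determine it when the clique number is unbounded but subpolynomial in $k$.

**Theorem 2.** There is an absolute constant $C$ such that, for all integers $k,\omega\ge2$,
$$\left(\log\omega-\tfrac52\right)\log k-C(\log\omega)^{3/2}(\log k)^{1/2}\ \le\ \log f(k,\omega)\ \le\ \lfloor\log\omega\rfloor\log(k+1).$$
In particular, if $\omega\to\infty$ and $\omega=k^{o(1)}$, then $f(k,\omega)=k^{(1+o(1))\log\omega}$.

So the exponent $6/5$ of Huang and Sudakov can be replaced by any constant while keeping the clique number bounded. The gap is superpolynomial as soon as the clique number is allowed to grow, however slowly. Taking $\omega=\lfloor k^\varepsilon\rfloor$ for a small fixed $\varepsilon$ recovers the order of Pabbaraju's bound.

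Finally, we find the exact clique number at which the conjecture first fails.

**Theorem 3.** Every $K_4$-free graph satisfies $\chi(G)\le\operatorname{bp}(G)+1$. In contrast,
$$f(k,4)\ge k^{3/2-o(1)},\qquad\text{and}\qquad f(k,\omega)=k^{2+o(1)}\quad\text{for }\omega\in\{5,6,7\}.$$

### Selections

Fix a partition of $E(G)$ into $k$ bicliques $(A_i,B_i)$, where empty sides are allowed. A *selection* chooses one side of each biclique. A vertex *survives* if it lies in no chosen side. The survivors form an independent set. Conversely, an independent set misses a side of every biclique, so it survives one of the $2^k$ selections.

## 2. The lower bound in Theorem 1

The construction holds a race between every two indices, so that at most one index can win all its races. This idea comes from Pabbaraju's unambiguous DNF [12]. We run the races directly on binary strings, and bound independent sets by a product inequality.

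### The graph

Let $m\ge2$ be even, let $N=2m+1$, and let $X=\{0,1\}^N$. For $a,b\in X$, let $d(a,b)$ be the length of their longest common prefix, so that $d(a,a)=N$.

For distinct $i,j\in\mathbb Z_{m+1}$, put $t_{ij}=1$ if $j-i\in\{1,\dots,m/2\}$, and $t_{ij}=0$ otherwise. Then $t_{ij}+t_{ji}=1$ and $\sum_{j\ne i}t_{ij}=m/2$.

The vertices of $H_m$ are the arrays $u=(u_{ij})_{i\ne j}$ with entries in $X$. For two vertices $u,v$, write $d_{ij}=d(u_{ij},v_{ij})$. Say that $i$ *wins* the pair $\{u,v\}$ if
$$\sum_{j\ne i}d_{ij}\le2m\qquad\text{and}\qquad d_{ji}\ge d_{ij}+t_{ij}\quad\text{for all }j\ne i.$$
Join $u$ and $v$ if some index wins. If $i$ wins, then $u_{ij}\ne v_{ij}$ for all $j\neq i$, so there are no loops. Adjacency depends only on $u+v$ modulo 2, so $H_m$ is a Cayley graph.

**Lemma 4.** The edges of $H_m$ can be partitioned into at most $(m+1)2^{\gamma m}$ bicliques, where $\gamma=\frac72+3\log3$. All edges of any one of these bicliques have the same winner.

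*Proof.* An edge has only one winner, since two winners $i,j$ would give $d_{ij}\ge d_{ji}+t_{ji}\ge d_{ij}+1$.

Choose the following data:

- an index $i$, and nonnegative integers $(d_j)_{j\ne i}$ with sum at most $2m$;
- for each $j\ne i$, a binary string $x_j$ of length $d_j$ and a binary string $y_j$ of length $d_j+t_{ij}$;
- an unordered pair $\{b,\bar b\}$ of complementary vectors in $\{0,1\}^m$, with coordinates indexed by $j\ne i$.

Let $A_b$ be the set of vertices $u$ such that, for every $j\ne i$, the string $u_{ij}$ begins with $x_jb_j$ and the string $u_{ji}$ begins with $y_j$. Every pair in $A_b\times A_{\bar b}$ is won by $i$. Conversely, every edge lies in such a biclique and determines its data uniquely.

Since $\binom{3m}m\le(27/4)^m$, the number of choices is at most
$$(m+1)\binom{3m}{m}2^{4m+m/2}\,2^m\le(m+1)2^{\gamma m}.\qquad\square$$

### Independent sets

The next inequality is in the spirit of Maurey's method for product measures [10]. Expectations are with respect to the uniform measure.

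**Lemma 5.** Suppose $g,h:X^m\to[0,\infty)$ satisfy $g(a)h(b)\le4^{\sum_jd(a_j,b_j)}$ for all $a,b$. Then $\mathbb Eg\cdot\mathbb Eh\le(9/4)^m$.

*Proof.* We prove this for all $m\geq 1$, with $N$ fixed. First let $m=1$. We may assume that neither function vanishes identically. Multiplying them by reciprocal constants, we may also assume that they have the same maximum $M$.

We claim that $\mathbb Eg\le3/2$. This is clear if $M<1$. Otherwise choose an integer $r\ge0$ with $2^r\le M<2^{r+1}$, and choose $b$ with $h(b)=M$. Then $g(a)\le\min(M,4^{d(a,b)}/M)$. For uniform $a$, the variable $d(a,b)$ is distributed as $\min(D,N)$, where $\Pr(D=t)=2^{-t-1}$ for $t\ge0$. Therefore
$$\mathbb Eg\le\sum_{t=0}^r2^{-t-1}\frac{4^t}M+2^{-r-1}M\le\frac{2^r}M+\frac M{2^{r+1}}\le\frac32.$$
The same bound holds for $h$, which settles the case $m=1$.

For $m>1$, let $g',h'$ be the averages of $g,h$ over the last coordinate. The case $m=1$ gives $g'(a)h'(b)\le\frac94\cdot4^{\sum_{j<m}d(a_j,b_j)}$. Induction completes the proof. $\square$

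We use Shearer's inequality [4] in the following form. Let $I$ be a subset of a finite product space. If each coordinate belongs to exactly two of the coordinate sets $S_1,S_2,\dots$, then the square of the density of $I$ is at most the product of the densities of its projections to the $S_i$. Adding singleton sets shows that "at most two" suffices.

**Lemma 6.** Let $J\subseteq\mathbb Z_{m+1}$, and fix arbitrary values for all entries $u_{ij}$ with $i\notin J$. In the resulting induced subgraph of $H_m$, every independent set $I$ has density at most $(3/8)^{m|J|/2}$.

*Proof.* For $i\in J$, let $S_i$ be the set of unfixed coordinates of the form $(i,j)$ or $(j,i)$. Each coordinate lies in at most two of these sets. By Shearer's inequality, it suffices to show that the projection of $I$ to $S_i$ has density at most $(3/8)^m$.

Consider the members of $I$ with prescribed values of all the entries $u_{ji}$, $j\ne i$. Let $A\subseteq X^m$ be the set of their tuples $(u_{ij})_{j\ne i}$. Any two of these members have $d_{ji}=N$ for all $j\ne i$. Since $i$ does not win the pair, all distinct $a,b\in A$ satisfy $\sum_jd(a_j,b_j)>2m$. This also holds when $a=b$.

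Lemma 5 with $g=h=4^m\mathbf 1_A$ shows that $A$ has density at most $(3/8)^m$. Averaging over the prescribed values gives the required bound. $\square$

Taking $J=\mathbb Z_{m+1}$ gives $\chi(H_m)\ge(8/3)^{m(m+1)/2}$. Given $k$, choose the largest even $m$ with $(m+1)2^{\gamma m}\le k$. Then
$$\log f(k)\ge\left(\frac{\log(8/3)}{2\gamma^2}-o(1)\right)\log^2k.$$
Since $\log(8/3)>1.415$ and $\gamma<8.26$, the constant exceeds $1/97$. This proves the lower bound in Theorem 1.

## 3. The upper bound in Theorem 1

We start from an observation of Fox [6].

**Lemma 7.** For two edge-disjoint bicliques, at most one of their four sides meets both sides of the other biclique.

*Proof.* Arrange the four intersections of sides in a $2\times2$ array. Two diagonally opposite cells cannot both be nonempty, since this would give a common edge. A side that meets both sides of the other biclique gives a row or column of nonempty cells. The union of any two such lines contains a diagonal. $\square$

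Fox's argument tracks the number of bicliques. We also track their sizes, using a potential with a parameter $\theta$. We then optimize over $\theta$ and the vertex set simultaneously.

**Proposition 8.** Let $0<\delta\le1/2$ and $k\ge1$. If $G=(V,E)$ has $\operatorname{bp}(G)\le k$ and independence number $\alpha$, then
$$(1-\delta)\sqrt{6\log(|V|/\alpha)}\le\log k+O\big(\delta^{-1}\log(1/\delta)\big),$$
where the implied constant is absolute.

*Proof.* Fix a partition into at most $k$ bicliques $(A_i,B_i)$. Call $i$ *live* in a set $U\subseteq V$ if $U$ meets both $A_i$ and $B_i$. For nonempty $U$ and $\theta\in[0,1]$, define
$$\ell(U)=\log\frac{|U|}\alpha,\qquad \Psi_\theta(U)=\sum_{i\text{ live in }U}\left(\frac{|A_i\cap U|\,|B_i\cap U|}{|U|^2}\right)^{\theta/2}.$$

Call $U$ *admissible* if $\ell(U)\ge1$. We may assume that $V$ is admissible. Deleting the smaller of $A_i\cap U$ and $B_i\cap U$ for every live $i$ leaves an independent subset of $U$. If $U$ is admissible, at least half its vertices must have been deleted. Hence
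$$\Psi_\theta(U)\ge\Psi_1(U)\ge\tfrac12.\tag{1}$$

Put $\beta=1-\delta$ and $h(\theta)=\sqrt{2(1-\theta)(3-\theta)}$. Then $h(\theta)\le h(0)=\sqrt6$ and $h(1)=0$. For $\theta<1$ we have $-h(\theta)h'(\theta)=2(2-\theta)$.

Choose $\theta\in[0,1]$ and an admissible set $U$ to maximize
$$F(\theta,U)=\beta h(\theta)\sqrt{\ell(U)}-\log\Psi_\theta(U).$$
Write $\ell=\ell(U)$, $\Psi=\Psi_\theta(U)$, $n=|U|$ and $P=h(\theta)\sqrt\ell$. By (1),
$$\beta\sqrt{6\ell(V)}-\log k\le F(0,V)\le F(\theta,U)\le P+1.$$
It therefore suffices to prove that $P=O(\delta^{-1}\log(1/\delta))$.

We may assume that $P\ge10/\delta$. Then $\theta<1$, $\ell\ge P^2/6\ge P$, and $n\ge2^P$. Define
$$\varepsilon=\frac{\beta h(\theta)}{(1+\beta)\sqrt\ell},\qquad\text{so that}\qquad\varepsilon\le\frac3P\quad\text{and}\quad\varepsilon\ell\ge\frac P3.$$

From now on, intersect all sides with $U$ and keep only the indices that are live in $U$. Let $\mu$ be the uniform probability measure on $U$, and let $\langle\cdot,\cdot\rangle$ be the inner product of $L^2(\mu)$. Put
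$$a_i=\mu(A_i),\qquad b_i=\mu(B_i),\qquad w_i=\sqrt{a_ib_i},\qquad\pi_i=w_i^\theta/\Psi.$$
The numbers $\pi_i$ sum to 1.

**Step 1: varying $\theta$.** The right derivative of $F(\cdot,U)$ at $\theta$ is nonpositive. Thus
$$\sum_i\pi_i\log\frac1{w_i}\le-\beta h'(\theta)\sqrt\ell.$$
Multiplying by $\varepsilon$ gives
$$\varepsilon\sum_i\pi_i\log\frac1{w_i}\le\frac{2\beta^2}{1+\beta}(2-\theta)\le\beta(2-\theta)\le2-\theta-\delta.$$
By Jensen's inequality,
$$\sum_i\pi_iw_i^\varepsilon\ge2^{\theta-2+\delta}.\tag{2}$$

**Step 2: varying $U$.** For nonempty $S\subseteq U$, put
$$T(S)=\mu(S)^\theta\,\Psi_\theta(S)=\sum_{j\text{ live in }S}\big(\mu(S\cap A_j)\,\mu(S\cap B_j)\big)^{\theta/2}.$$
Suppose that $\mu(S)\ge2^{-\delta\ell}$. Then $\ell(S)\ge\beta\ell$, so $S$ is admissible, and
$$\sqrt\ell-\sqrt{\ell(S)}=\frac{\log(1/\mu(S))}{\sqrt\ell+\sqrt{\ell(S)}}\le\frac{\log(1/\mu(S))}{(1+\beta)\sqrt\ell}.$$
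The inequality $F(\theta,S)\le F(\theta,U)$ now gives $\Psi_\theta(S)\ge\mu(S)^\varepsilon\Psi$. That is,
$$T(S)\ge\mu(S)^{\theta+\varepsilon}\,\Psi\qquad\text{whenever }\mu(S)\ge2^{-\delta\ell}.\tag{3}$$

**Step 3: deleting one vertex.** Define
$$\phi_i=\frac{\mathbf 1_{A_i}}{2a_i}+\frac{\mathbf 1_{B_i}}{2b_i},\qquad\phi=\sum_i\pi_i\phi_i.$$
These are nonnegative functions of mean 1 under $\mu$.

Suppose that $\theta>0$, and let $v\in U$. If $v\in A_i$, then deleting $v$ multiplies the $i$th term of $T(U)=\Psi$ by
$$\left(1-\frac1{na_i}\right)^{\theta/2}\le1-\frac\theta{2na_i}=1-\frac{\theta\phi_i(v)}n.$$
The case $v\in B_i$ is the same, and all other terms are unchanged. Since $\delta\ell\ge1$, inequality (3) applies to $U\setminus\{v\}$. Hence
$$1-\frac{\theta\phi(v)}n\ge\frac{T(U\setminus\{v\})}\Psi\ge\left(1-\frac1n\right)^{\theta+\varepsilon}\ge1-\frac{\theta+\varepsilon}{n-1}.$$
Thus $\langle\phi,\phi\rangle\le\max\phi\le(1+\varepsilon/\theta)\frac n{n-1}$, and so
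$$\langle\phi,\phi\rangle^\theta\le\exp(\varepsilon)\frac n{n-1}=1+O(1/P).\tag{4}$$
This also holds trivially when $\theta=0$.

**Step 4: double counting.** Consider
$$Z=\sum_i\left[\left(\frac{w_i}{a_i}\right)^\theta T(A_i)+\left(\frac{w_i}{b_i}\right)^\theta T(B_i)\right].$$

Call $i$ *heavy* if $w_i\ge2^{-\delta\ell/2}$. For heavy $i$ we have $a_i,b_i\ge w_i^2\ge2^{-\delta\ell}$. By the AM–GM inequality and (3), the $i$th summand is then at least
$$2\sqrt{T(A_i)T(B_i)}\ge2w_i^{\theta+\varepsilon}\Psi=2\Psi^2\pi_iw_i^\varepsilon.$$
Every other index has $w_i^\varepsilon\le2^{-\delta P/6}$. So (2) gives
$$Z\ge2\Psi^2\big(2^{\theta-2+\delta}-2^{-\delta P/6}\big).\tag{5}$$

For an upper bound, expand each $T(A_i)$ and $T(B_i)$ as a sum over live indices $j$. The index $j=i$ never occurs. By Lemma 7, each unordered pair $\{i,j\}$ contributes at most one term to $Z$. By symmetry, suppose that this term arises because $j$ is live in $A_i$. Set
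$$x=\frac{\mu(A_i\cap A_j)}{a_ia_j},\qquad y=\frac{\mu(A_i\cap B_j)}{a_ib_j}.$$
The term equals $(w_iw_j\sqrt{xy})^\theta$, and $\sqrt{xy}\le(x+y)/2\le2\langle\phi_i,\phi_j\rangle$. Summing, and using the concavity of $t\mapsto t^\theta$ with $0^0=1$, we obtain
$$Z\le2^{\theta-1}\Psi^2\sum_{i,j}\pi_i\pi_j\langle\phi_i,\phi_j\rangle^\theta\le2^{\theta-1}\Psi^2\langle\phi,\phi\rangle^\theta.\tag{6}$$

Combining (4), (5) and (6) gives
$$2^\delta\le1+O(1/P)+4\cdot2^{-\delta P/6}.$$
Since $2^\delta\ge1+\delta\ln2$, this forces $P=O(\delta^{-1}\log(1/\delta))$. $\square$

To finish, let $K=\log k$ and take $\delta=\sqrt{(\log K)/K}$. By Proposition 8, every graph with $\operatorname{bp}\le k$ has an independent set of density at least $1/R$, where
$$\log R=K^2/6+O\big(K^{3/2}\sqrt{\log K}\big).$$

Vertices lying in exactly the same sides of the partition are nonadjacent and have the same neighbours. Keeping one vertex of each such class preserves $\chi$, so we may assume that $|V|\le3^k$. Every induced subgraph also has $\operatorname{bp}\le k$. Repeatedly removing a largest independent set therefore gives $\chi(G)\le1+Rk\ln3$. This completes the proof of Theorem 1.

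## 4. Proof of Theorem 2

### Upper bound

Suppose that $G$ has clique number at most $\omega$. The clique numbers of the two sides of any biclique sum to at most $\omega$. So we can select, from each biclique, a side of clique number at most $\lfloor\omega/2\rfloor$. Colour the selected sides with disjoint palettes, and give the survivors one further colour. This shows that
$$f(k,\omega)\le k\,f(k,\lfloor\omega/2\rfloor)+1.$$
Since $f(k,1)=1$, induction gives $f(k,\omega)\le(k+1)^{\lfloor\log\omega\rfloor}$.

### Refinements

Let $H$ have a biclique partition $(A_p,B_p)_{p\in[s]}$. Take a set $V$, a map $v\mapsto v^*$ from $V$ to $V(H)$, and *labels* $\lambda_p(v)\in\Lambda$ for all $p\in[s]$ and $v\in V$. The corresponding *refinement* of $H$ is the graph on $V$ in which $u$ and $v$ are adjacent if, for some $p$,
$$u^*v^*\text{ is an edge of the $p$th biclique}\qquad\text{and}\qquad\lambda_p(u)=\lambda_p(v).$$
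Its edges are partitioned into $s|\Lambda|$ bicliques, indexed by the pairs $(p,\lambda)$.

A selection for the refinement chooses the letter $A$ or $B$ for each pair $(p,\lambda)$. For a given $v$, the choices at the pairs $(p,\lambda_p(v))$ form a selection for $H$. The vertex $v$ survives exactly when $v^*$ survives this selection for $H$.

The next lemma shows that a large clique in a refinement requires many coincidences of labels.

**Lemma 9.** If bicliques $(A_p,B_p)$ with nonempty sides partition $E(K_r)$, then
$$\sum_p\big(|A_p|+|B_p|-1\big)\ge\log(r!).$$

*Proof.* Order the vertices linearly. For each $p$, list $A_p\cup B_p$ in this order and record only the resulting word in the letters $A,B$. There are $\binom{|A_p|+|B_p|}{|A_p|}\le2^{|A_p|+|B_p|-1}$ possible words. It suffices to show that the words determine the order.

The first vertex has the following property: in each biclique containing it, its side is the first letter of the word. No two vertices have this property, because they lie on opposite sides of some biclique. So the first vertex is determined. Delete it and its letters, and repeat. $\square$

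### Lower bound

Put $K=\log k$ and $W=\log\omega$. We may assume that $W>5/2$. By Lemmas 4 and 6, some $H=H_m$ has a partition into $s\le2^{O(\sqrt{KW})}$ bicliques and has no independent set of density greater than $k^{-W}$. We may assume that $k\ge\max(s,5)$, since otherwise the claimed lower bound is negative when $C$ is large. Set
$$q=\lfloor k/s\rfloor,\qquad n=\lfloor q^{W-3/2}\rfloor,\qquad r=\omega+1.$$

Form a refinement $G$ on $n$ vertices by choosing all images $v^*\in V(H)$ and all labels $\lambda_p(v)\in[q]$ uniformly and independently. Then $\operatorname{bp}(G)\le k$.

*Cliques.* Condition on the images. An $r$-set can be a clique only if its images form a copy of $K_r$ in $H$. In that case, for each biclique $p$ with an edge in this copy, all vertices of the $r$-set mapped into $A_p\cup B_p$ must have the same label $\lambda_p$. By Lemma 9, this has probability at most $q^{-\log(r!)}$. Since $\log(r!)\ge r\log(r/e)\ge r(W-3/2)$, the expected number of copies of $K_r$ in $G$ is at most
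$$\frac{n^r}{r!}\,q^{-r(W-3/2)}\le\frac1{r!}<\frac12.$$

*Independent sets.* Condition instead on the labels, and fix a selection. The vertices survive independently, each with probability at most $k^{-W}\le1/n$. So the probability that some selection has at least $k$ survivors is at most
$$2^k\binom nkn^{-k}\le\frac{2^k}{k!}<\frac12.$$

Hence some outcome has clique number at most $\omega$ and independence number less than $k$. For this graph,
$$\log\chi(G)\ge\log n-K\ge\left(W-\tfrac32\right)(K-\log s-1)-1-K\ge\left(W-\tfrac52\right)K-CW^{3/2}K^{1/2}.$$
This proves Theorem 2.

## 5. Proof of Theorem 3

Theorem 2 gives $f(k,3)\le k+1$ and $f(k,7)\le(k+1)^2$. It remains to prove that
$$f(k,5)\ge k^{2-o(1)}\qquad\text{and}\qquad f(k,4)\ge k^{3/2-o(1)}.$$

We replace the random labels by labels from Behrend's sphere construction [2], as used by Ruzsa and Szemerédi [13] and by Erdős, Frankl and Rödl [5]. Combining such an incidence structure with a random assignment of sides is in the spirit of the Ramsey construction of Mattheus and Verstraete [9].

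We use the following tail bound. If $Z$ is a sum of independent random variables with values in $[0,1]$, then
$$\Pr(Z\ge t)\le2^{-t}\exp(\mathbb EZ).\tag{7}$$
This is Markov's inequality for $2^Z$, together with $2^x\le1+x$ on $[0,1]$.

### The base graph

Let $D$ be a large integer, and put $M=2^{D^3}$ and $q=M^D$. Choose an even $m=O(D^2)$ with $(3/8)^{m^2/4}\le q^{-4}$. Let $H=H_m$, with the partition into $s\le2^{O(D^2)}$ bicliques given by Lemma 4.

Split $\mathbb Z_{m+1}$ into sets $J_1,J_2$, each of size at least $m/2$. Write $V(H)=\Omega_1\times\Omega_2$, where $\Omega_c$ records the entries $u_{ij}$ with $i\in J_c$. Give a biclique and its edges colour $c$ if their winner lies in $J_c$. Then the following hold.

- **(H1)** The ends of an edge of colour $c$ differ in their $\Omega_c$-coordinates.
- **(H2)** If $I\subseteq V(H)$ spans no edge of colour $c$, then $I$ has density at most $q^{-4}$ in every copy of $\Omega_c$ obtained by fixing the other coordinate.

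Property (H1) is immediate from the definition of winning. For (H2), all edges inside such a copy have colour $c$ by (H1), so Lemma 6 applies with $J=J_c$.

### The labels

By the pigeonhole principle, some set $Y\subseteq[M]^D$ of size at least $q/(DM^2)$ lies on a sphere centred at the origin. Put $Q=[M]^D\times Y$, so that $|Q|=q^{2-o(1)}$ and $|Q|\le q^2$. For $z=(x,y)\in Q$ and $p\in[s]$, define
$$L_p(z)=x+py\in\Lambda:=[(s+1)M]^D.$$
These maps have three properties.

- **(L1)** Each $L_p$ takes any given value at most $q$ times.
- **(L2)** If $p\ne p'$, then $L_p(z)$ and $L_{p'}(z)$ determine $z$.
- **(L3)** If $p,p',p''$ are distinct and $L_p(z)=L_p(z')$, $L_{p'}(z')=L_{p'}(z'')$, $L_{p''}(z'')=L_{p''}(z)$, then $z=z'=z''$.

The first two are clear. For the third, adding the equations gives
$$(p-p'')y+(p'-p)y'+(p''-p')y''=0.$$
The coefficients are nonzero and sum to zero, so one of $y,y',y''$ is a proper convex combination of the other two. All three lie on a sphere, so they are equal. It follows that $x=x'=x''$.

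Given maps $\sigma_c:Q\to\Omega_c$ for $c=1,2$, let $G$ be the refinement of $H$ on $Q^2$ defined by
$$(z_1,z_2)^*=(\sigma_1(z_1),\sigma_2(z_2)),\qquad\lambda_p(z_1,z_2)=L_p(z_c)\quad\text{if $p$ has colour }c.$$
Its edges inherit colours from $H$. They are partitioned into $k=s|\Lambda|=q\cdot2^{O(D^3)}=q^{1+o(1)}$ bicliques.

### There is no $K_6$

Suppose that $G$ has a triangle of colour $c$. By (H1), the $z_c$-coordinates of its vertices are distinct. Consider the three indices $p$ of its edges.

They are not all equal, because a biclique contains no triangle. They are not all distinct, by (L3). If exactly two are equal, then all three vertices share one label, and two of them share a second label. This contradicts (L2).

Thus $G$ has no monochromatic triangle. Since the Ramsey number $R(3,3)$ is $6$, the graph $G$ is $K_6$-free.

### Independent sets

Choose all values of $\sigma_1$ and $\sigma_2$ uniformly and independently. For a given selection and $z\in Q$, let $I_c(z)$ be the set of vertices of $H$ that avoid the side chosen at $(p,L_p(z))$ for every $p$ of colour $c$. This set spans no edge of colour $c$. A vertex $(z_1,z_2)$ survives exactly when its image lies in $I_1(z_1)\cap I_2(z_2)$.

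For each selection and each $\xi\in\Omega_2$, the number
$$\big|\{z_1\in Q:(\sigma_1(z_1),\xi)\in I_1(z_1)\}\big|$$
is a sum of independent indicators. Its mean is at most 1 by (H2). Also $|\Omega_2|\le2^{O(m^3)}\le2^k$. By (7) and a union bound over at most $4^k$ choices, we can fix $\sigma_1$ so that all these numbers are less than $3k$.

Now fix a selection, and let $Z(z_2)$ be the number of survivors with second coordinate $z_2$. It depends only on $\sigma_2(z_2)$, so these variables are independent. Each is at most $3k$ by the choice of $\sigma_1$. By (H2) for colour 2, their sum has mean at most $|Q|^2q^{-4}\le1$. Applying (7) to the variables $Z(z_2)/(3k)$ gives
$$\Pr\Big(\sum_{z_2}Z(z_2)\ge9k^2\Big)\le e\,2^{-3k}.$$
So we can fix $\sigma_2$ such that each of the $2^k$ selections has fewer than $9k^2$ survivors. The resulting $K_6$-free graph satisfies
$$\chi(G)\ge\frac{|Q|^2}{9k^2}=k^{2-o(1)}.$$

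### Removing the copies of $K_5$

In a two-coloured $K_5$ with no monochromatic triangle, each colour forms a 5-cycle. We count the possible sequences of $z_c$-coordinates along a 5-cycle of colour $c$.

There are at most $s^5$ choices for the indices $p$ of its edges. These are not all equal, so some vertex lies between edges with different indices. The other four vertices form a path. By (L1), there are at most $|Q|q^3\le q^5$ choices for their $z_c$-coordinates. By (L2), these determine the fifth.

Ordering a copy of $K_5$ along its cycle of colour 1 also specifies its cycle of colour 2. Applying the count to both colours shows that $G$ has at most $(sq)^{10}$ copies of $K_5$.

Keep each vertex independently with probability
$$\rho=\left(\frac{|Q|^2}{10(sq)^{10}}\right)^{1/4}=q^{-3/2-o(1)},$$
and put $n_0=\rho|Q|^2=q^{5/2-o(1)}$. We have the following three estimates.

- With probability $1-o(1)$, at least $n_0/2$ vertices remain.
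- The expected number of remaining copies of $K_5$ is at most $n_0/10$. So with probability at least $1/2$, at most $n_0/5$ remain.
- Each selection keeps at most $9k^2\rho\le k$ survivors in expectation. By (7), the probability that some selection keeps at least $3k$ is at most $(e/4)^k=o(1)$.

Take an outcome that is good in all three respects, and delete one vertex from each remaining $K_5$. The resulting induced subgraph is $K_5$-free and has $\operatorname{bp}\le k$. Its chromatic number is at least
$$\frac{3n_0/10}{3k}=k^{3/2-o(1)}.$$

Finally, the values of $k$ used here satisfy $\log k=D^4+O(D^3)$. Since $f(k,\omega)$ is nondecreasing in $k$, both lower bounds extend to all large $k$. This proves Theorem 3.
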